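\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\tom}{\widetilde\omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}

\title{Sharp concentration rates in the zero noise limit\\ for singular ODE with fractional noise}
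\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a scalar ODE with a repulsive drift of size $|x|^\gamma$, perturbed by $\eps$ times a fractional Brownian motion of Hurst index $H$. For $\gamma>1-\frac1{2H}$, Gassiat and M\k{a}dry showed that the solution concentrates on the two extremal solutions of the ODE at a subexponential rate. We find the exact order of this rate, with matching upper and lower bounds, for all $H\in(0,1)$ and in the whole subcritical range $1-\frac1H<\gamma<1$. The probability of a deviation is $\exp(-\eps^{-\sigma})$ up to constant factors in the exponent, where $\sigma$ is the smallest of $2$, $(\frac1{1-\gamma}-H)^{-1}$ and, if $\gamma>0$, $2\frac{1-\gamma}{1+\gamma}$. We also find the exact tail exponent of the selection time. Uniqueness for the perturbed equation is not needed.
\end{abstract}

\section{Introduction}

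This paper is about the speed at which a small fractional noise selects a solution of an ill-posed ODE. We consider
\begin{equation}\label{eq:sde}
X^\eps_t=\int_0^t f(X^\eps_s)\,ds+\eps W_t,\qquad
f(x)=\begin{cases}A_+x^\gamma,&x>0,\\-A_-|x|^\gamma,&x<0,\end{cases}
\end{equation}
where $A_\pm>0$, $\gamma<1$, and $W$ is a fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$. Put $\beta=\frac1{1-\gamma}$. Without noise, a solution may wait at the origin for an arbitrary time. The two solutions which do not wait,
\[
x^\pm_t=\pm(A_\pm t/\beta)^\beta,
\]
are called extremal. The noise dominates them at small times exactly when $\beta>H$, that is, when $\gamma>1-\frac1H$. We assume this subcriticality condition throughout.

\medskip
For Brownian noise, the selection of $x^\pm$ as $\eps\to0$ is due to Bafico and Baldi \cite{BB}. Gradinaru, Herrmann and Roynette \cite{GHR} discovered that, for $0<\gamma<1$, deviations between the two extremal solutions occur at the unusual speed $\eps^{-2(1-\gamma)/(1+\gamma)}$; see \cite{BGL} for an extension to homogeneous gradient drifts. Delarue and Flandoli \cite{DF} showed that the choice between $x^+$ and $x^-$ is made at a transition point, which for general $H$ reads
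\[
t_\eps=\eps^{1/(\beta-H)},\qquad x_\eps=t_\eps^\beta=\eps t_\eps^H .
\]

For fractional noise, Pilipenko and Proske \cite{PP} proved selection when $\gamma>0$, without a rate. The only quantitative result we know of is that of Gassiat and M\k{a}dry \cite{GM}. They work under the condition $\gamma>1-\frac1{2H}$ of Catellier and Gubinelli \cite{CG}, and bound the probability of a deviation by $\exp(-ct_\eps^{-\kappa'})$ for every $\kappa'<\frac23(\beta\wedge1-H)$. They ask for more precise estimates, and suggest that selection should persist down to $\gamma>1-\frac1H$. We address both points. Define
\begin{equation}\label{eq:exponents}
\sigma=\frac{2}{\max\{1,\;2\beta-1,\;2\beta-2H\}},\qquad \kappa=(\beta-H)\sigma,
\end{equation}
so that $\eps^{-\sigma}=t_\eps^{-\kappa}$.

\begin{theorem}\label{thm:simple}
Let $H\in(0,1)$, $1-\frac1H<\gamma<1$ and $0<\delta<\min_\pm|x_1^\pm|$. There are $c,C>0$ such that, for all small $\eps$, every solution of \eqref{eq:sde} in the sense of Definition~\ref{def:sol} satisfies
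\[
e^{-C\eps^{-\sigma}}\le \PP\big(x^-_1+\delta<X^\eps_1<x^+_1-\delta\big)\le
\PP\Big(\min_\pm\sup_{t\le1}|X^\eps_t-x^\pm_t|>\delta\Big)\le e^{-c\eps^{-\sigma}} .
\]
\end{theorem}

The detailed version, Theorem~\ref{thm:main}, gives the exact tail exponent of the selection time considered in \cite{GM}. Formula \eqref{eq:exponents} describes three regimes:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|c}
&\text{parameters}&\sigma&\kappa\\\hline
\mathrm{I}&\gamma\le0,\ \beta\le H+\frac12&2&2(\beta-H)\\
\mathrm{II}&\gamma>0,\ H\ge\frac12&2\frac{1-\gamma}{1+\gamma}&\frac{2(\beta-H)}{2\beta-1}\\
\mathrm{III}&H<\frac12,\ \beta>H+\frac12&\frac1{\beta-H}&1
\end{array}
\]
In regime II the speed does not depend on $H$: it is the Brownian speed of \cite{GHR}.

\bigskip
\noindent\textbf{Difficulties and outline of the proof}

\smallskip
By scaling we may take $\eps=1$ and ask for the cheapest way to delay the solution until a large time $T$. In regime I it is a single large fluctuation of the noise, which costs $T^{2(\beta-H)}$. In regime III it is to keep $X$ bounded, at a fixed cost per unit of time. In regime II the noise cancels the drift at an intermediate level $L$. Because of long-range dependence this costs only $L^{2\gamma}T^{2-2H}$. The equilibrium so created is unstable, and staying near it costs a further $TL^{\gamma-1}$. Balancing the two terms gives $T^\kappa$. We prove the lower bounds by turning these strategies into changes of measure.

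For the upper bound we must exclude all other strategies. From \cite{DF,GM} we keep the idea of repeated attempts to escape. From \cite{GM}, which builds on \cite{Hai,PR}, we keep the idea that an attempt should start from an admissible past. The waiting periods that produce admissibility in \cite{GM} cause a loss in the exponent, and we do not use them. We show instead, by Gaussian concentration, that most times are already admissible. For $\gamma\le0$ this implies that zeros of $X$ are sparse, so a delayed solution makes long excursions, and each of these needs a large oscillation of the noise. For $\gamma>0$ we use the expansion of the flow, which is also the mechanism in \cite{PP}. It shows that the noises which keep $X$ small form an exponentially thin set in one Gaussian direction.

\bigskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:result} states the main result and the tools. Section~\ref{sec:upper} contains the main upper bound and Section~\ref{sec:lower} the matching lower bound. The theorems are deduced in Section~\ref{sec:proof}. The preliminary lemmas are proved in Section~\ref{sec:tech}.

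\subsection{Notation}

We set $f(0)=0$ and $A_*=A_+\wedge A_-$. For a sign $\iota\in\{+,-\}$ let
\[
y_\iota(t)=|x^\iota_t|,\qquad \Lambda_\iota=y_\iota^{-1},\qquad \varphi_\iota(x,t)=y_\iota(\Lambda_\iota(x)+t).
\]
Thus $\varphi_\iota$ is the flow of $\dot x=A_\iota x^\gamma$ on $(0,\infty)$, and $\Lambda_+'=1/f$. We write $\osc(w,J)=\sup_{s,t\in J}|w_t-w_s|$ and $\omega(t)=\osc(W,[0,t])$. The fractional integral is $I^qu(t)=\Gamma(q)^{-1}\int_0^t(t-r)^{q-1}u_r\,dr$. Conditioning on $\FF_s$ is written $\EE^{\FF_s}$, $\PP^{\FF_s}$. Constants $c,C>0$ may depend on the data and on parameters already fixed, but never on $T$, $\eps$ or the choice of solution.

\section{Main result}\label{sec:result}

Let $B$ be a two-sided Brownian motion for a filtration $(\FF_t)_{t\in\RR}$, and
\[
W_t=\frac1{\Gamma(H+\frac12)}\int_{-\infty}^t\big((t-r)^{H-1/2}-(-r)_+^{H-1/2}\big)\,dB_r .
\]
The normalisation is immaterial, as it can be absorbed in $\eps$. Equation \eqref{eq:sde} is mapped to the same equation with $\eps=1$ by the change of variables
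\begin{equation}\label{eq:scaling}
X_t=x_\eps^{-1}X^\eps_{t_\eps t}.
\end{equation}

\begin{definition}\label{def:sol}
A solution for $\eps=1$ is a continuous adapted process $X=\Theta+W$ with $X_0=0$ and the following property.
\begin{itemize}
\item If $\gamma>-1$: almost surely $f(X)$ is locally integrable and $\Theta_t=\int_0^tf(X_s)\,ds$.
\item If $\gamma\le-1$: $\Theta$ has derivative $f(X)$ on $\{t:X_t\ne0\}$ and, for fixed constants $K$ and $\theta>H$,
\begin{equation}\label{eq:drift}
\EE^{\FF_s}|\Theta_t-\Theta_s|\le K(t-s)^\theta,\qquad 0\le s\le t\le s+1 .
\end{equation}
\end{itemize}
A solution for general $\eps$ is a process related to such an $X$ by \eqref{eq:scaling}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$, $1-\frac1H<\gamma<1$ and $\alpha\in(H,\beta)$. Set
\[
\kappa_\alpha=\min\Big\{\kappa,\ \frac{2(\alpha-H)}{\alpha+1-\beta}\Big\}\quad\text{if }\beta<H+1,\qquad
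\kappa_\alpha=\kappa\quad\text{otherwise}.
\]
Let $\psi_{\eps,\alpha}$ be the smallest $s\ge0$ such that, for one of the two signs $\iota$,
\begin{equation}\label{eq:psi}
\iota X^\eps_{s+t}\ge\varphi_\iota(x_\eps,t)-\eps t_\eps^{H-\alpha}t^\alpha\qquad\text{for all }t\ge0 .
\end{equation}
There are $c,C,T_0>0$ such that the following hold for every $\eps>0$ and every solution.
\begin{enumerate}
\item For all $T\ge T_0$, \ $e^{-CT^{\kappa_\alpha}}\le\PP(\psi_{\eps,\alpha}>Tt_\eps)\le e^{-cT^{\kappa_\alpha}}$.
\item Almost surely $X^\eps_t$ tends to $+\infty$ or to $-\infty$ as $t\to\infty$. The probabilities $p_\pm$ of these two events are at least $c$.
\end{enumerate}
If uniqueness in law holds, then $p_\pm$ do not depend on $\eps$, and the law of $X^\eps$ on $C([0,1])$ converges to $p_+\delta_{x^+}+p_-\delta_{x^-}$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:psi} is the one in \cite[Theorem 2.1]{GM}, where the upper bound in (1) is obtained for $\gamma>1-\frac1{2H}$ with exponents below $\frac23(\alpha\wedge1-H)$. We always have $\kappa_\alpha\ge\min\{1,2(\alpha\wedge1-H)\}$, and $\kappa_\alpha\to\kappa$ as $\alpha\uparrow\beta$. We do not identify the constants $c,C$; in the Brownian case \cite{GHR} gives a logarithmic equivalent.
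\end{remark}

\begin{remark}
For $\gamma>-1$, Definition~\ref{def:sol} is the usual notion of weak solution. Such solutions exist in the whole subcritical range: by compactness if $\gamma>0$, and otherwise by applying to truncations of $f$ the existence theorem of \cite{BLM} for drifts in $L^p$ with $1/p<1/H-1$.

For $\gamma\le-1$ the drift has to be extended to a distribution, and \eqref{eq:drift} says that at small scales it is negligible compared with the noise. The solutions studied in \cite{GM} satisfy \eqref{eq:drift}, by \cite[Lemma 2.2]{GM} restarted at time $s$. So do the weak solutions constructed for $\gamma>\frac12-\frac1{2H}$ in \cite[Theorem 8.2]{GG}, by the a priori estimate of \cite[Section 2]{GG}, with $\theta=1+\gamma H$. For $\gamma\le\min\{-1,\frac12-\frac1{2H}\}$ we do not know whether solutions exist; the theorems apply to any that do.
\end{remark}

From now on $\eps=1$, and we write $\psi_\alpha=\psi_{1,\alpha}$.

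\subsection{Preliminaries}

We use the Borell--Tsirelson--Ibragimov--Sudakov inequality \cite{Bog}. If $F$ is an a.s.\ finite supremum of a separable centred Gaussian family with variances at most $v$, then
\begin{equation}\label{eq:borell}
\PP(F\ge\EE F+y)\le e^{-y^2/(2v)},\qquad y\ge0 .
\end{equation}
In particular,
\begin{equation}\label{eq:osc}
\PP(\omega(t)\ge y)\le Ce^{-cy^2t^{-2H}} .
\end{equation}

The first lemma is deterministic and uses the equation only away from $0$. Part (i) is a form of the comparison lemmas in \cite[Section 3.3]{GM}.

\begin{lemma}\label{lem:det}
Let $w,x$ be continuous paths such that $x-w$ has derivative $f(x)$ on $\{x\ne0\}$. In this lemma $\omega(t)=\osc(w,[0,t])$.
\begin{enumerate}
\item[(i)] If $\iota x_s>o\ge\osc(w,[s,t])$, then $\iota x\ge|x_s|-o$ on $[s,t]$, and
\[
\varphi_\iota(|x_s|-o,t-s)-2o\le|x_t|\le\varphi_\iota(|x_s|+o,t-s)+2o .
\]
\item[(ii)] If $x_0=0$, then $|x_t|\le C(t^\beta+\omega(t))$.
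\item[(iii)] There is $\eta_0>0$ with the following property. Suppose that $\omega(t)\le\eta_0t^\beta$ for all $t\ge T>0$, and that $\iota x_s>\omega(2T)$ for some $s\le T$. Then $\iota x>0$ on $[s,\infty)$, and on $[s,\ell]$ if the equation is only assumed on $[0,\ell]$. If moreover $x_0=0$, then
\begin{equation}\label{eq:track}
\big|\Lambda_\iota(|x_t|)-t\big|\le C\big(T+J_T(t)\big)\quad\text{for }t\ge2T,\qquad J_T(t):=\int_T^{4t}\omega(r)r^{-\beta}dr .
\end{equation}
\end{enumerate}
\end{lemma}

The next lemma is a conditional first-moment version of an estimate of Butkovsky, L\^e and Mytnik \cite{BLM}. It shows that \eqref{eq:drift} holds for every $\gamma\le0$.

\begin{lemma}\label{lem:drift}
If $-1<\gamma\le0$, then $\EE^{\FF_s}\int_s^t|f(X_r)|\,dr\le C(t-s)^{1+\gamma H}$ for $0\le s\le t\le s+1$.
\end{lemma}

For $0\le\mu<1-H$ and $1\le\ell\le T$, let
\[
S_{\mu,\ell}=\sup\sum_j|J_j|^\mu\osc(W,J_j),
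\]
where the supremum is over finite families of non-overlapping intervals $J_j\subset[0,T]$ of length at least $\ell$.

\begin{lemma}\label{lem:S}
There are $c,C_1$, depending only on $H$ and $\mu$, such that for $y\ge0$
\[
\PP\big(S_{\mu,\ell}\ge C_1T\ell^{\mu+H-1}+y\big)\le\exp\big(-cy^2/T^{\max\{1,2\mu+2H\}}\big).
\]
\end{lemma}

Finally we split the increments of the noise as
\[
W_{s+t}-W_s=P^s_t+N^s_t,\qquad N^s_t=\frac1{\Gamma(H+\frac12)}\int_s^{s+t}(s+t-r)^{H-1/2}dB_r .
\]
The process $P^s$ is $\FF_s$-measurable. The process $N^s$ is independent of $\FF_s$, and $\Var N^s_t=ct^{2H}$. Fix $\nu\in(H,\beta)$. For $1\le\ell\le\infty$ we measure the influence of the past by
\[
[w]_\ell=\sup_{0\le t<t'\le\ell}\frac{|w_{t'}-w_t|}{(t'-t)^{H/2}(1+t')^{\nu-H/2}} .
\]

\begin{lemma}\label{lem:past}
\begin{enumerate}
\item[(i)] The number $m_0=\EE[P^s]_\infty$ is finite and does not depend on $s$. For $\ell<\infty$ and integers $T\ge1$,
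\[
\PP\Big(\sum_{n=0}^{T-1}[P^n]_\ell\ge(m_0+1)T\Big)\le\exp\big(-c_\ell T^{\min\{1,2-2H\}}\big).
\]
\item[(ii)] For $\delta,M>0$ there is $p>0$, independent of $s\ge0$ and of $\ell\in[1,\infty]$, such that
\[
\PP^{\FF_s}\big(X\text{ has no zero in }[s,s+\ell]\big)\ge p\quad\text{on }\{|X_s|\ge\delta,\ [P^s]_\ell\le M\}.
\]
\end{enumerate}
\end{lemma}

\section{Leaving the singularity}\label{sec:upper}

This section proves the following estimate. The level $T^{H+\kappa/2}$ is the one that $\omega(T)$ exceeds with probability of the same order.

\begin{proposition}\label{prop:conf}
There is $\eta>0$ such that, for $T\ge1$,
\[
\PP\Big(\sup_{t\le T}|X_t|\le\eta T^{H+\kappa/2}\Big)\le Ce^{-cT^\kappa}.
\]
\end{proposition}

We may assume that $T$ is a large integer.

\subsection{The case $\gamma\le0$}

Here $\beta\le1$ and $\kappa=\min\{1,2(\beta-H)\}\le\min\{1,2-2H\}$. Let $\mathcal N_T$ be the number of integers $0\le n<T$ such that $X$ has a zero in $[n,n+1]$.

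\begin{lemma}\label{lem:zeros}
For every $\rho\in(0,1)$, $\PP(\mathcal N_T>5\rho T)\le C\exp(-cT^{\min\{1,2-2H\}})$.
\end{lemma}

\begin{proof}
Let $n\ge1$, $r\in(0,1)$ and $\delta=r^{(\theta+H)/2}$. The variable $X_n$ is the sum of an $\FF_{n-r}$-measurable term, of $N^{n-r}_r$ and of $\Theta_n-\Theta_{n-r}$. By \eqref{eq:drift},
\[
\PP^{\FF_{n-1}}(|X_n|<\delta)\le C\delta r^{-H}+Kr^\theta/\delta\le Cr^{(\theta-H)/2}.
\]
Fix $r$ so that this is at most $\rho$. Put $M=(m_0+1)/\rho$, take $p=p(\delta,M)$ from Lemma~\ref{lem:past}(ii), and put $\ell=\lceil4/(p\rho)\rceil$. This choice is possible because $p$ does not depend on $\ell$.

Call an integer $n$ \emph{good} if $|X_n|\ge\delta$ and $[P^n]_\ell\le M$. By the Azuma--Hoeffding inequality and Lemma~\ref{lem:past}(i), at most $3\rho T+1$ integers in $[0,T)$ are not good, outside an event of the required probability.

We now define attempts $[s_k,s_k']$. Let $s_1$ be the first good time. Let $s_k'$ be the smaller of $s_k+\ell$ and the first integer $n$ such that $X$ has a zero in $[s_k,n]$. Let $s_{k+1}$ be the first good time not smaller than $s_k'$. These are integer-valued stopping times. If $n$ is good and $X$ has a zero in $[n,n+1]$, then $s_k\le n<s_k'$ for some $k$, and necessarily $s_k'=n+1$. So the number of such $n<T$ is at most the number of attempts started before $T$.

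Call attempt $k$ \emph{long} if $s_k'=s_k+\ell$ or $s_k=\infty$. This event belongs to $\FF_{s_{k+1}}$, and has probability at least $p$ given $\FF_{s_k}$. Let $k_0=\lceil\rho T\rceil$. If $s_{k_0}<T$, then at most $T/\ell+1\le pk_0/2$ of the first $k_0$ attempts are long. By Azuma--Hoeffding this has probability at most $e^{-cT}$. Outside the exceptional events, $\mathcal N_T\le3\rho T+1+k_0\le5\rho T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conf} for $\gamma\le0$]
Suppose that $X$ has no zero in the interior of $J=[s,t]$. Put $M=\sup_J|X|$ and $o=\osc(W,J)$. Then $A_*M^\gamma|J|\le|\Theta_t-\Theta_s|\le M+o$, and hence
\begin{equation}\label{eq:exc}
(A_*|J|)^\beta\le M+o .
\end{equation}
If $X_t=0$, then $M\le o$, because the drift pushes away from $0$. In that case $|J|\le C_2|J|^{1-\beta}\osc(W,J)$, with $C_2=2A_*^{-\beta}$.

Since $H+\kappa/2\le\beta$, by \eqref{eq:osc} it suffices to consider the event where $\sup_{[0,T]}|X|$ and $\omega(T)$ are both at most $\eta T^\beta$. For small $\eta$, \eqref{eq:exc} shows that the last zero of $X$ in $[0,T]$ is later than $3T/4$. The completed excursions of length at least $\ell$ have total length at most $C_2S_{1-\beta,\ell}$. All other times before the last zero are within distance $\ell$ of a zero. Therefore
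\[
\tfrac34T\le C_2S_{1-\beta,\ell}+(2\ell+1)\mathcal N_T .
\]
Fix $\ell$ with $C_1C_2\ell^{H-\beta}\le\frac14$, and then $\rho$ with $5\rho(2\ell+1)\le\frac14$. Either $\mathcal N_T>5\rho T$, or $S_{1-\beta,\ell}\ge C_1T\ell^{H-\beta}+T/(4C_2)$. We conclude by Lemmas~\ref{lem:zeros} and~\ref{lem:S}, since $\max\{1,2-2\beta+2H\}=2-\kappa$.
\end{proof}

\subsection{The case $\gamma>0$}

Here $\kappa=1$ if $H\le\frac12$, while
\begin{equation}\label{eq:balance}
(1-\kappa)(\beta-1)+1=H+\kappa/2\qquad\text{if }H\ge\tfrac12 .
\end{equation}
Put $\tau=\tau_0T^{1-\kappa}$ with $\tau_0\ge1$ to be chosen, $L=\tau^\beta$ and $R=\eta T^{H+\kappa/2}$. In both cases
\[
L=L^\gamma\tau,\qquad R\le\eta L^\gamma T,\qquad L^{2\gamma}T^{2-\max\{1,2H\}}\ge T^\kappa .
\]
We split the event $\{\sup_{[0,T]}|X|\le R\}$ according to the time spent in $[-2L,2L]$.

\medskip\noindent\emph{Step 1: $\Leb\{t\le T:|X_t|>2L\}\ge T/2$.}
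Consider the finitely many components $J$ of $\{t\le T:|X_t|>L\}$ on which $|X|$ exceeds $2L$. A component containing $T$ satisfies $A_*L^\gamma|J|\le R+\omega(T)\le R+S_{0,\tau}$.

On any other component, $X$ has the same value at both ends, so $\osc(W,J)\ge A_*L^\gamma|J|$. Also $\osc(W,J)\ge L=L^\gamma\tau$, because $|X|$ descends from $2L$ to $L$ against the drift. So $J$ lies in an interval $J'\subset[0,T]$ with $|J'|\ge\tau$ and $\osc(W,J')\ge(A_*\wedge1)L^\gamma|J'|$. By Vitali's covering lemma, a disjoint subfamily of the $J'$ has at least a third of the measure of their union. Hence
\[
T/2\le C_3L^{-\gamma}(R+S_{0,\tau}),
\]
where $C_3$ depends only on $A_*$. With $\eta=1/(4C_3)$ we get $S_{0,\tau}\ge\eta L^\gamma T$. Since $T\tau^{H-1}=\tau^{H-\beta}L^\gamma T$, we can fix $\tau_0$ so that $C_1T\tau^{H-1}\le\frac\eta2L^\gamma T$. Lemma~\ref{lem:S} then bounds the probability of this case by $e^{-cT^\kappa}$.

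\medskip\noindent\emph{Step 2: $\Leb\{t\le T:|X_t|\le2L\}\ge T/2$.}
We condition on all but one Gaussian coordinate. (Such a conditioning is also combined with monotonicity in \cite{SM}, to prove uniqueness for the sign drift.) On $[0,T]$ write $W=W'+Zh$, where $Z=W_T/\sqrt{\Var W_T}$ and $h_t=\Cov(W_t,Z)$. Then $W'$ is independent of $Z$, and
\[
\dot h_t=cT^{-H}\big(t^{2H-1}+(T-t)^{2H-1}\big)\ge c/T .
\]
Fix $W'$. Let $\mathcal Z$ be the set of $z\in\RR$ for which the equation driven by $W'+zh$ has a solution $x$ with $x_0=0$, $\sup_{[0,T]}|x|\le R$ and $\Leb\{t\le T:|x_t|\le2L\}\ge T/2$. As $f$ is continuous, the Arzel\`a--Ascoli theorem shows that the corresponding set of driving paths is closed, so there is no measurability issue.

Let $z<z'$ be in $\mathcal Z$, with solutions $x,x'$. The difference $D=x'-x$ satisfies
\[
D_t=\int_0^t\big(f(x'_r)-f(x_r)\big)dr+(z'-z)h_t .
\]
The integral is $o(t)$ as $t\to0$, so $D>0$ for small $t>0$. Since $f$ is increasing, $D$ is then increasing on $[0,T]$, and $D_1\ge c(z'-z)/T$. When $|x_t|\le2L$ we have
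\[
\dot D_t\ge\gamma A_*(3L)^{\gamma-1}(D_t\wedge L)=c\,(D_t\wedge L)/\tau .
\]
This holds on a subset of $[1,T]$ of measure at least $T/3$. Thus $D_T\ge L$ as soon as $z'-z\ge d:=CLTe^{-cT/\tau}$.

All terminal values lie in $[-R,R]$, so a $d$-separated subset of $\mathcal Z$ has at most $2R/L+1$ points. Therefore $\Leb(\mathcal Z)\le2d(2R/L+1)\le Ce^{-cT^\kappa}$, because $T/\tau=T^\kappa/\tau_0$ and the other factors are polynomial in $T$. The density of $Z$ is bounded, and Proposition~\ref{prop:conf} follows. \qed

\section{Delaying the selection}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For every $\eta>0$ there is $C$ such that $\PP(|X_T|\le\eta T^\beta)\ge e^{-CT^\kappa}$ for all large $T$.
\end{proposition}

The controls below are defined from the given solution $X$, so that no new equation has to be solved.

\begin{lemma}\label{lem:control}
Let $u$ be progressively measurable with $\int_0^Tu^2<\infty$ a.s. Let $\mathcal E>0$ and $\zeta=T\wedge\inf\{t:\int_0^tu^2\ge\mathcal E\}$. There are a probability $\QQ$ equivalent to $\PP$ and a $\QQ$-fBm $\tW$ such that
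\[
W=\tW+I^{H+1/2}u\ \text{ on }[0,\zeta],\qquad \PP(G)\ge e^{-\mathcal E}\QQ(G)^2\ \text{ for every event }G .
\]
If $u=0$ on $[0,s]$, then $\QQ=\PP$ on $\FF_s$. If $\int_0^\zeta u^2<\mathcal E$, then $\zeta=T$.
\end{lemma}

\begin{proof}
Take $d\QQ/d\PP=\exp(\int_0^\zeta u\,dB-\frac12\int_0^\zeta u^2)$ and apply Girsanov's theorem to $B$. The density has second moment at most $e^{\mathcal E}$, and the inequality is Cauchy--Schwarz.
\end{proof}

Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$. Let $\Phi=I^1\phi$ and $\chi=I^{3/2-H}\phi'$, both extended by $0$ to negative times. Then $I^{H+1/2}\chi=\Phi$. Since $\int\phi'=0$, we have $|\chi(t)|\le C(1+t)^{-H-1/2}$, and $\chi=\phi$ if $H=\frac12$. A \emph{kick of size $v$ on $[s,s+\ell]$}, with $v$ $\FF_s$-measurable, is the control
\begin{equation}\label{eq:kick}
u_t=v\ell^{-H-1/2}\chi\Big(\frac{t-s}\ell\Big),\qquad\text{for which}\quad I^{H+1/2}u(t)=v\,\Phi\Big(\frac{t-s}\ell\Big),\quad\int u^2\le Cv^2\ell^{-2H}.
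\end{equation}

\subsection{Regime I}

Let $\ell=\rho T$ with $\rho$ small, and $s=T-\ell$. Apply a kick of size $-X_s$ on $[s,T]$, and put $\tom=\osc(\tW,[s,T])$. For large $T$, the event $\{\omega(s)\le T^\beta,\ \tom\le\ell^\beta\}$ has $\QQ$-probability at least $\frac12$. On it $|X_s|\le CT^\beta$ by Lemma~\ref{lem:det}(ii), so $\zeta=T$ if $\mathcal E$ is a large multiple of $T^{2(\beta-H)}=T^\kappa$.

We claim that on this event $|X_T|\le C\ell^\beta$, with $C$ independent of $\rho$. This proves the proposition. Say $X_s\ge0$. For $t\in[s,T]$ write
\[
X_t=k_t+\vartheta_t+\tW_t-\tW_s,\qquad k_t=X_s\big(1-\Phi(\tfrac{t-s}\ell)\big),\qquad\vartheta_t=\Theta_t-\Theta_s .
\]
Suppose that $X$ has a first zero $t_0$ in $[s,T]$. Then $\vartheta_{t_0}\ge0$, so $k_{t_0}\le\tom$. Thus $\osc(W,[t_0,T])\le2\tom$, and the claim follows from Lemma~\ref{lem:det}(ii) started at $t_0$. Otherwise $X>0$ and $X\ge\vartheta-\tom$ on $[s,T]$. Since $\gamma\le0$, we get $\dot\vartheta\le f(\vartheta-\tom)$ whenever $\vartheta>\tom$. Hence $\vartheta_T\le\tom+y_+(\ell)$ and $X_T\le2\tom+y_+(\ell)$. \qed

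\subsection{Regime II}

Let $L=T^{(1-\kappa)\beta}$, so that $L^{2\gamma}T^{2-2H}=T^\kappa$ by \eqref{eq:balance}. Since $0<\gamma<1$, there is $C_4$ such that
\[
|f(x)-f(L)|\le C_4L^{\gamma-1}|x-L|\qquad\text{for all }x\in\RR .
\]
Let $n=\lceil4C_4T^\kappa\rceil$ and $\tau=T/n$, so that $C_4L^{\gamma-1}\tau\le\frac14$. Put $e_j=X_{j\tau}-L$. Let $u$ be the sum of the kicks of size $-e_j$ on $[j\tau,(j+1)\tau]$, for $0\le j<n$, and of the function $-f(L)t^{1/2-H}/\Gamma(\frac32-H)$. The image of this function under $I^{H+1/2}$ is $-f(L)t$. Since $H\ge\frac12$, we have $\sum_k\sup_{[k,k+1]}|\chi|<\infty$, and Young's convolution inequality gives
\begin{equation}\label{eq:energy}
\int_0^\zeta u^2\le CL^{2\gamma}T^{2-2H}+C\tau^{-2H}\sum_{j\tau\le\zeta}e_j^2 .
\end{equation}
If $(j+1)\tau\le\zeta$, then on $[j\tau,(j+1)\tau]$
\[
X_t-L=e_j\big(1-\Phi(t/\tau-j)\big)+\int_{j\tau}^t\big(f(X_r)-f(L)\big)dr+\tW_t-\tW_{j\tau}.
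\]
Let $\tom_j$ be the oscillation of $\tW$ on this interval. There $\sup|X-L|\le\frac43(|e_j|+\tom_j)$, and therefore $|e_{j+1}|\le\frac13|e_j|+\frac43\tom_j$. As $e_0=-L$, it follows that
\[
\sum_{j\tau\le\zeta}e_j^2\le C\Big(L^2+\sum_{j<n}\tom_j^2\Big).
\]
With $\QQ$-probability at least $\frac12$, the last sum is at most $Cn\tau^{2H}$. Also $L^2\tau^{-2H}\le CL^{2\gamma}\tau^{2-2H}\le CT^\kappa$. On this event \eqref{eq:energy} is at most $CT^\kappa$, so $\zeta=T$ if $\mathcal E$ is a large multiple of $T^\kappa$. Moreover $|X_T|\le C(L+n^{1/2}\tau^H)\le C(L+T^H)=o(T^\beta)$. \qed

\subsection{Regime III}

For $H<\frac12$ a constant drift costs $T^{2-2H}\gg T$, so we need a control of mean zero. In this regime $\gamma>\frac{2H-1}{2H+1}>-1$, and
\[
\lambda:=H\max\{-\gamma,0\}<1-2H .
\]
Let $U_t=\int_{-\infty}^te^{-(t-r)}dW_r$ be the stationary fractional Ornstein--Uhlenbeck process. Its covariance satisfies $\varrho(t)=O(t^{2H-2})$ as $t\to\infty$ \cite[Theorem 2.3]{CKM}. The function $m\mapsto\EE f(m+U_0)$ is continuous and has the sign of $m$ for large $|m|$. Fix a zero $m$ of it, and set
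\[
g(x)=f(x)+x-m,\qquad u=-I^{1/2-H}\big(g(X)\big).
\]
For a function $v$ on $[0,T]$, Fubini's theorem gives
\begin{equation}\label{eq:riesz}
\int_0^T(I^{1/2-H}v)^2\le\int_0^\infty\big(I^{1/2-H}(v\mathbf 1_{[0,T]})\big)^2=c\iint_{[0,T]^2}\frac{v_sv_t}{|t-s|^{2H}}\,ds\,dt=:\mathcal J(v),
\end{equation}
provided that $\mathcal J(|v|)<\infty$. This condition holds a.s.\ for $v=g(X)$. That is clear if $\gamma\ge0$. If $\gamma<0$, a dyadic decomposition and Lemma~\ref{lem:drift} bound $\EE^{\FF_s}\int_s^T|f(X_t)|(t-s)^{-2H}dt$ by a finite deterministic constant, because $1-\lambda>2H$. So Lemma~\ref{lem:control} applies.

On $[0,\zeta]$ we have $X_t=\tW_t-\int_0^t(X_r-m)\,dr$. Hence $X$ coincides there with
\[
Y_t=m+\widetilde U_t-e^{-t}(m+\widetilde U_0),
\]
where $\widetilde U$ is built from $\tW$. We show that
\begin{equation}\label{eq:J}
\EE_\QQ\,\mathcal J\big(g(Y)\big)\le CT .
\end{equation}

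Under $\QQ$ the process $Y$ is Gaussian, with bounded mean and variance. Its kernel with respect to the underlying Brownian motion is $ct^{H-1/2}(1+o(1))$ at small lags $t$. So the variance of $Y_t$ given $\FF_s$ is at least $c(1\wedge(t-s))^{2H}$. Using $|g(x)|\le C(|x|^{\gamma\wedge0}+1+|x|)$, and H\"older's inequality for the mixed terms, we get
\[
\EE_\QQ|g(Y_s)g(Y_t)|\le C(1\wedge s)^{-\lambda}\big(1\wedge(t-s)\big)^{-\lambda},\qquad0<s<t .
\]
As $\lambda+2H<1$, the pairs $s<t$ with $s\le1$ or $t-s\le r_0$ contribute $O(T)$ to \eqref{eq:J}, for any fixed $r_0$.

For the remaining pairs,
\[
\Cov(Y_s,Y_t)=\varrho(t-s)-e^{-t}\varrho(s)-e^{-s}\varrho(t)+e^{-s-t}\varrho(0)=O\big((t-s)^{2H-2}\big).
\]
For large $r_0$, the joint density of $(Y_s,Y_t)$ therefore differs from the product of its marginals by at most $C(t-s)^{2H-2}e^{-c(x^2+y^2)}$. The mean and variance of $Y_t$ are within $O(e^{-t})$ of those of $m+U_0$, and $\EE g(m+U_0)=0$. So $\EE_\QQ\,g(Y_t)=O(e^{-t})$ for $t\ge1$. Hence $|\EE_\QQ\,g(Y_s)g(Y_t)|\le C(t-s)^{2H-2}$, and these pairs also contribute $O(T)$. This proves \eqref{eq:J}.

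Take for $\mathcal E$ a large multiple of $T$. With $\QQ$-probability at least $\frac12$ we have $\mathcal J(g(Y))<\mathcal E$ and $|Y_T|\le C$. On this event $\zeta=T$ by \eqref{eq:riesz}, and so $|X_T|\le C$. This completes the proof of Proposition~\ref{prop:lower}. \qed

\section{Proof of the main theorems}\label{sec:proof}

\begin{proposition}\label{prop:track}
Let $T\ge1$. With probability at least $1-Ce^{-cT^\kappa}$, there is a sign $\iota$ such that $\iota X>0$ on $[T,\infty)$ and $X$ satisfies \eqref{eq:track}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:conf} and \eqref{eq:osc}, we have $\sup_{[0,T]}|X|>\eta T^{H+\kappa/2}\ge\omega(2T)$ with the stated probability. By \eqref{eq:osc} at the times $2^kT$, the bound $\omega(t)\le\eta_0t^\beta$ holds for all $t\ge T$ outside an event of probability $C\exp(-cT^{2(\beta-H)})$. Since $\kappa\le2(\beta-H)$, Lemma~\ref{lem:det}(iii) concludes.
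\end{proof}

By \eqref{eq:osc} and Minkowski's inequality, $\|J_T(t)\|_{L^q}\le C\sqrt q\,j_T(t)$ for $q\ge1$, where $j_T(t)=\int_T^{4t}r^{H-\beta}dr$. Thus
\begin{equation}\label{eq:Jtail}
\PP(J_T(t)\ge y)\le C\exp\big(-cy^2/j_T(t)^2\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $S=1/t_\eps$, so that $S^\kappa=\eps^{-\sigma}$. By \eqref{eq:scaling}, the first inequality is Proposition~\ref{prop:lower} at time $S$. The second is an inclusion of events.

For the third, apply Proposition~\ref{prop:track} with $T=\rho S$. By \eqref{eq:osc} and \eqref{eq:Jtail}, we also have $\omega(2T)\le T^\beta$ and $J_T(S)\le T$, outside an event of probability $C\exp(-cS^{2(\beta-H)})$. Then $|X_t|\le C(\rho S)^\beta$ for $t\le2T$, and $|\Lambda_\iota(\iota X_t)-t|\le C\rho S$ for $2T\le t\le S$, with $C$ independent of $\rho$. The function $y_\iota$ is homogeneous and locally uniformly continuous. So for small $\rho$ we get $\sup_{t\le S}|X_t-x^\iota_t|\le\delta S^\beta$.
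\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scaling} it suffices to treat $\eps=1$. Put $a=\alpha+1-\beta$ and $b=H+1-\beta$, so that $b<a<1$.

\medskip\noindent\emph{Upper bound in (1).}
We claim that for each $\eta\in(0,\frac12)$, outside an event of probability $C\exp(-cT^{\kappa_\alpha})$,
\begin{equation}\label{eq:delay}
\Lambda_\iota(\iota X_t)\ge t-CT-\eta t^a\mathbf 1_{\{b\ge0\}}\qquad\text{for all }t\ge2T .
\end{equation}
If $b<0$, then $j_T(\infty)\le C$, and it suffices to combine Proposition~\ref{prop:track} with \eqref{eq:Jtail} for $y=T$. If $b\ge0$, then $j_T(t)\le Ct^{b'}$, where $b'=b$ if $b>0$ and $b'=a/2$ if $b=0$. With $t_*=T^{1/a}$,
\[
(T+t^a)\,t^{-b'}\ge T^{1-b'/a}\max\big\{(t_*/t)^{b'},(t/t_*)^{a-b'}\big\}.
\]
Summing \eqref{eq:Jtail} over $t=2^kT$, we see that for any fixed $\eta'>0$ the bound $J_T(t)\le\eta'(T+t^a)$ holds for all $t\ge T$, outside an event of probability $C\exp(-cT^{2(1-b'/a)})$. The exponent $2(1-b'/a)$ equals $2(\alpha-H)/a$ if $b>0$, and $1$ if $b=0$. This proves the claim.

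Let $c_0=\Lambda_\iota(1)$, and let $s$ be a large multiple of $T$. When $b\ge0$ we have $(s+r)^a\le s+r^a$. So \eqref{eq:delay} gives
\[
\Lambda_\iota(\iota X_{s+r})\ge c_0+r+1-\eta r^a\mathbf 1_{\{b\ge0\}},\qquad r\ge0 .
\]
If $b<0$ or $r\le1$, this yields $\iota X_{s+r}\ge\varphi_\iota(1,r)$. Otherwise $\eta r^a\le r/2$, and the mean value theorem yields $\iota X_{s+r}\ge\varphi_\iota(1,r)-C\eta r^{\beta-1+a}$, with $C$ independent of $\eta$. Since $\beta-1+a=\alpha$, for small $\eta$ we obtain $\psi_\alpha\le s$.

\medskip\noindent\emph{Lower bound in (1).}
If $\psi_\alpha\le T$ and $T$ is large, then $|X_{2T}|\ge y_\iota(T)-(2T)^\alpha\ge cT^\beta$. Proposition~\ref{prop:lower} therefore gives $\PP(\psi_\alpha>T)\ge e^{-CT^\kappa}$.

It remains to prove, for $b>0$, a lower bound with exponent $2(\alpha-H)/a$. Let $t=T^{1/a}$, so that $t\ge2T$ for large $T$ and $Tt^{\beta-1}=t^\alpha$. Let $\iota$ be the sign of $X_t$. Apply Proposition~\ref{prop:track} with a large fixed time $T_1$, and note that $\EE J_{T_1}(t)\le Ct^b$. With probability at least $\frac34$ we get $|X_t|\le y_\iota(t)+Ct^H\le y_\iota(t)+t^\alpha$. This last bound defines an event in $\FF_t$.

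Apply Lemma~\ref{lem:control} on $[0,2t]$, with a kick of size $-\iota Mt^\alpha$ on $[t,2t]$. By \eqref{eq:kick} we may take $\mathcal E=CM^2t^{2(\alpha-H)}$ and have $\zeta=2t$. The event
\[
G=\big\{|X_t|\le y_\iota(t)+t^\alpha,\ \osc(\tW,[t,2t])\le t^\alpha\big\}
\]
has $\QQ$-probability at least $\frac12$. We show that $G\subset\{\psi_\alpha>T\}$ if $M$ is large, which gives the bound.

Suppose that $G$ occurs and $\psi_\alpha\le T$, and say $\iota=+$. On $[t,2t]$ we then have $X_r\ge y_+(r-T)-r^\alpha$, so $e=X-y_+$ satisfies $e\ge-C_5t^\alpha$. In particular $X\ge ct^\beta$ there. Hence $f(X)-f(y_+)=qe$ for a function $q$ with $|q|\le C/t$. The function $F_r=\exp\int_r^{2t}q$ is bounded above and below by positive constants, and has total variation at most $C$. By variation of constants and integration by parts,
\[
e_{2t}=F_te_t+\int_t^{2t}F_r\,d\tW_r-Mt^\alpha\int_t^{2t}F_r\,\phi(r/t-1)\,\frac{dr}t\le(C-cM)t^\alpha .
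\]
The constants do not depend on $M$, so for large $M$ this contradicts $e_{2t}\ge-C_5t^\alpha$.

\medskip\noindent\emph{Proof of (2).}
By (1), $\psi_\alpha<\infty$ a.s., so $X$ tends to $+\infty$ or to $-\infty$. For $r\le1$ we have $\EE|\Theta_r|\le Cr^\theta$ with some $\theta>H$. For $\gamma\le0$ this is \eqref{eq:drift}. For $\gamma>0$ it follows from Lemma~\ref{lem:det}(ii), with $\theta=1+\gamma H$. Thus, for small $r$ and $\delta=r^{(\theta+H)/2}$, each of the events $\{\pm X_r\ge\delta\}$ has probability at least $\frac13$. Choose $M$ with $\PP([P^r]_\infty>M)\le\frac16$. Lemma~\ref{lem:past}(ii) with $\ell=\infty$ gives $p_\pm\ge p/6$.

The last assertion follows from \eqref{eq:scaling} and the proof of Theorem~\ref{thm:simple}, in which $\iota$ is the eventual sign of $X$.
\end{proof}

\section{Some technical estimates}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
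Take $\iota=+$ and drop it from the notation.

(i) The path $z_r=x_r-(w_r-w_s)$ increases as long as $x>0$, and $|x-z|\le o$. So $x\ge x_s-o>0$ on $[s,t]$, and $\dot z$ lies between $f(z-o)$ and $f(z+o)$. If $\gamma\ge0$, then $\frac d{dr}\Lambda(z-o)\ge1\ge\frac d{dr}\Lambda(z+o)$. If $\gamma<0$, both inequalities are reversed. In either case we integrate, and use $|x-z|\le o$ and the monotonicity of $\varphi$.

(ii) Let $o>\omega(t)$. If $|x_t|>2o$, apply (i) from an earlier time at which $|x|=2o$. This gives $|x_t|\le C(t^\beta+o)$. Then let $o\downarrow\omega(t)$.

(iii) Let $t_k=2^kT$, and choose $\eta_0$ so that $\omega(t_{k+2})\le y(t_k)/8$ for all $k\ge0$. Apply (i) on $[s,t_1]$, and then successively on the intervals $[t_k,t_{k+1}]$. By induction $x$ stays positive, and
\[
x_{t_{k+1}}\ge y(t_k)-2\omega(t_{k+1})\ge y(t_k)/2>\omega(t_{k+2}),\qquad k\ge0 .
\]
If the equation only holds up to time $\ell$, we stop the induction there.

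Now let $x_0=0$, $k\ge1$ and $t\in[t_k,t_{k+1}]$. By the last display, (i) and (ii), the numbers $x_t\pm2\omega(t_{k+1})$ lie in $[ct_k^\beta,Ct_k^\beta]$. On this interval $\Lambda'\le Ct_k^{1-\beta}$. So (i) gives
\[
|\Lambda(x_t)-\Lambda(x_{t_k})-(t-t_k)|\le C\omega(t_{k+1})t_k^{1-\beta}\le C\int_{t_{k+1}}^{t_{k+2}}\omega(r)r^{-\beta}dr .
\]
Summing over the dyadic intervals and using $\Lambda(x_{t_1})\le CT$ gives \eqref{eq:track}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Fix $s$ and $n$. Let $V$ be the process $\int_s^\cdot|f(X_r)|\,dr$ stopped when it reaches $n$, and let $\Theta'$ be $\Theta$ stopped at the same time. Let $g(x)=|x|^\gamma\wedge k$. Since $\gamma>-1$, the convolution of $g$ with a Gaussian density of standard deviation $v$ is bounded by $Cv^\gamma$, and its derivative by $Cv^{\gamma-1}$, uniformly in $k$.

For $r>s$ let $r_j=r-2^{-j}(r-s)$. Write $g(W_r+\Theta'_r)$ as
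\[
g(W_r+\Theta'_s)+\sum_{j\ge0}\big(g(W_r+\Theta'_{r_{j+1}})-g(W_r+\Theta'_{r_j})\big),
\]
and condition the $j$-th term on $\FF_{r_{j+1}}$. Given $\FF_{r_{j+1}}$, the variable $W_r$ is Gaussian with standard deviation $c(r-r_{j+1})^H$. We obtain
\[
\EE^{\FF_s}g(W_r+\Theta'_r)\le C(r-s)^{\gamma H}+C\,\EE^{\FF_s}\int_s^r(r-v)^{-H/\beta}dV_v .
\]
Integrate over $r\in[s,t]$, using $H/\beta<1$, and let $k\to\infty$. Since $W+\Theta'=X$ until the stopping time,
\[
\EE^{\FF_s}V_t\le C(t-s)^{1+\gamma H}+C(t-s)^{1-H/\beta}\,\EE^{\FF_s}V_t .
\]
As $V_t\le n$, the last term can be absorbed when $t-s$ is below a fixed constant. Let $n\to\infty$, and subdivide $[s,t]$ if necessary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Consider the grid of mesh $2^k\ell$. An interval with length in $[2^k\ell,2^{k+1}\ell)$ is covered by three cells of this grid, and each cell meets a bounded number of non-overlapping such intervals. Hence
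\[
\EE S_{\mu,\ell}\le C\sum_{k\ge0}\frac T{2^k\ell}(2^k\ell)^{\mu+H}\le C_1T\ell^{\mu+H-1}.
\]
Next, $S_{\mu,\ell}$ is the supremum of the Gaussian variables $\sum_j\pm|J_j|^\mu\Delta_j$, where $\Delta_j$ is the increment of $W$ over a subinterval of $J_j$. If $H\ge\frac12$, all increments are nonnegatively correlated, so the variance is at most $T^{2\mu}\Var W_T$.

If $H<\frac12$, disjoint increments are negatively correlated, while $\Cov(\Delta_j,W_T)\ge0$. Therefore
\[
\sum_{i\ne j}|\Cov(\Delta_i,\Delta_j)|\le-\Cov(\Delta_j,W_T-\Delta_j)\le\Var\Delta_j .
\]
The variance is then at most $C\sum_j|J_j|^{2\mu+2H}\le CT^{\max\{1,2\mu+2H\}}$, because $1\le|J_j|\le T$. Apply \eqref{eq:borell}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:past}]
(i) The laws of $P^s$ and $N^s$ do not depend on $s$. Both processes are Gaussian and $H$-self-similar, and their increments have variances at most those of $W$. So their $\frac H2$-H\"older seminorms on $[0,2^k]$ have mean at most $C2^{kH/2}$. It follows that $[P^s]_\infty$ and $[N^s]_\infty$ have mean at most $C\sum_k2^{-k(\nu-H)}<\infty$.

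If $H=\frac12$, then $P^s=0$. Otherwise, for $u\in L^2(\RR)$ let $P^n(u)$ be obtained from $P^n$ by replacing $dB_r$ with $u_r\,dr$. The kernel of $P^n_{t'}-P^n_t$ has $L^2$ norm at most $C|t'-t|^H$ on $[n-1,n]$. It is at most $C|t'-t|k^{H-3/2}$ in absolute value on $[n-k-1,n-k]$, for $k\ge1$. Hence
\[
\sum_{n=0}^{T-1}[P^n(u)]_\ell\le C_\ell\sum_{m<T}d_m\|u\|_{L^2[m-1,m]},\qquad d_m=\sum_{n=m\vee0}^{T-1}(1+n-m)^{H-3/2}.
\]
We have $d_m\le CT^{(H-1/2)_+}$ for $m\ge-T$, and $d_m\le T|m|^{H-3/2}$ for $m<-T$. So $\sum d_m^2\le CT^{\max\{1,2H\}}$. Thus $\sum_n[P^n]_\ell$ is a supremum of Wiener integrals with variances at most $C_\ell T^{\max\{1,2H\}}$. Its mean is at most $m_0T$, and \eqref{eq:borell} applies.

(ii) Let $\mathcal X$ be the separable Banach space of continuous paths on $\RR_+$ with $w_0=0$ and $w_t=o(t^\beta)$ at infinity, with the norm $\|w\|=\sup_t|w_t|(1+t)^{-\beta}$. Since $\nu<\beta$, the set $\mathcal K=\{w\in\mathcal X:[w]_\infty\le M\}$ is compact, and $N^s\in\mathcal X$ a.s.

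The Cameron--Martin space of $N^s$ contains every $h\in C_c^\infty(0,\infty)$, because $h=I^{H+1/2}u$ with $u=I^{3/2-H}h''\in L^2(\RR_+)$. It is therefore dense in $\mathcal X$. The support of a centred Gaussian measure is the closure of its Cameron--Martin space \cite{Bog}, so $N^s$ has full support. For $\eta>0$ the function $w\mapsto\PP(\|N^s+w\|<\eta)$ is thus positive and lower semicontinuous. It is bounded below on $\mathcal K$ by some $p>0$.

If $[P^s]_\ell\le M$, the stopped path $P^s_{\cdot\wedge\ell}$ belongs to $\mathcal K$. So with conditional probability at least $p$, the path $w=N^s+P^s_{\cdot\wedge\ell}$ satisfies $\|w\|<\eta$. This path drives $X_{s+\cdot}$ on $[0,\ell]$. Choose $\eta$ so that $2^{\beta+1}\eta\le\eta_0$ and $2\cdot3^\beta\eta<\delta$. If $|X_s|\ge\delta$, then Lemma~\ref{lem:det}(iii) with $T=1$ shows that $X$ has no zero in $[s,s+\ell]$.
\end{proof}

\end{document}
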